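\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Polynomial deformation of generic submanifolds]
{Polynomial deformation of generic submanifolds: a short proof of a
theorem of Baouendi, Rothschild and Zaitsev}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 32V40, 32V35, 58A20}
\thanks{{\it Keywords:} generic submanifold, finite nondegeneracy, finite
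type, Levi form, deformation.}

\begin{abstract}
Baouendi, Rothschild and Zaitsev proved that a generic submanifold of a
complex manifold can be deformed into submanifolds that are everywhere
finitely nondegenerate and of finite type. We give a short proof, based on
one commutator identity and a dimension count in a space of polynomials.
It needs no normal coordinates, stratifications or transversality theorem.
It also gives their explicit bounds for the deformation in every complex
manifold, and a real-analytic deformation when the data are real-analytic.
\end{abstract}

\maketitle

\section{Introduction}

Levi nondegeneracy cannot always be achieved by a small perturbation. If
the Levi form of a hypersurface in $\C^2$ takes both signs, so does that of
every nearby hypersurface. Two weaker conditions replace it in much of CR
geometry, namely finite nondegeneracy (see \cite{BER}) and finite type in
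the sense of Kohn \cite{K} and Bloom--Graham \cite{BG}. Together they imply,
for example, that the CR automorphisms form a Lie group \cite{BRWZ}.
Baouendi, Rothschild and Zaitsev \cite{BRZ} showed that both can be achieved
at all points simultaneously. The purpose of this paper is to give a simpler
proof of their results, the first of which concerns approximation.

\begin{Thm}\label{weak}
Let $X$ be a complex manifold, $M$ a connected smooth (resp.\ real-analytic)
manifold with $\dim_\C X<\dim_\R M<2\dim_\C X$, and $\tau\colon M\to X$ a
smooth (resp.\ real-analytic) embedding with generic image. Let $U$ be a
neighborhood of $\tau$ in the Whitney topology of $C^\infty(M,X)$. Then $U$
contains a smooth (resp.\ real-analytic) embedding whose image is generic,
finitely nondegenerate and of finite type at every point.
\end{Thm}

The second result joins $\tau$ to such embeddings by a path.

\begin{Thm}\label{strong}
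Under the same hypotheses, there is a smooth (resp.\ real-analytic) map
$\widetilde\tau\colon M\times(-1,1)\to X$ with
$\widetilde\tau(\cdot,0)=\tau$ such that, for every $t\ne0$, the map
$\widetilde\tau(\cdot,t)$ belongs to $U$ and is an embedding whose image is
generic, finitely nondegenerate and of finite type at every point.
\end{Thm}

Both theorems come with bounds on the order of nondegeneracy and on the
type, stated in Theorems~\ref{weak-precise} and \ref{strong-precise}. We
obtain slightly more than \cite{BRZ}, where the deformation is only smooth
and the explicit bounds for it are stated only for $X=\C^N$.

The original proof, the only earlier one we know, splits the jet space by
passing to normal coordinates, stratifies the degenerate jets by rank, and
applies Thom's transversality theorem. For the deformation it also uses the
Tarski--Seidenberg theorem, a stratification of semialgebraic maps, and an
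induction over charts. We replace these steps by two observations. First,
both conditions can be read from the commutators of the standard frame of
an arbitrary graph, and these commutators depend submersively on the jet.
The codimension count is then linear algebra. Second, one global,
finite-dimensional family of perturbations suffices. Almost every member of
it proves Theorem~\ref{weak}, and almost every line through its origin
proves Theorem~\ref{strong}.

No result of \cite{BRZ} is used, but several ideas come from there: the
notion of strong type, the numerical bounds, the array
$\phi_{z\bar z^\alpha}(0)$ and its relation to commutators in normal
coordinates, and the use of deformations $\tau+tf$ in $\C^N$. Higher order
Levi forms were studied by Ebenfelt \cite{E}, and a description of finite
nondegeneracy by brackets under constant rank assumptions can be found in
\cite[Appendix]{KZ}. For $k=1$ the two conditions in Lemma~\ref{criterion}
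are those of Beloshapka \cite{Bel}. Our family combines the tubular
neighborhood construction of \cite[Chapter~2, \S3]{GP} with the polynomial
perturbations in the usual proof of Thom's theorem \cite[Chapter~II]{GG}.
The line is chosen as in Whitney's projection argument for embeddings.

The paper is organized as follows. Section~\ref{def} contains the
definitions and precise statements. The commutators are computed in
Section~\ref{levi}, and the codimension of the degenerate jets is estimated
in Section~\ref{jets}. All four theorems are proved in Section~\ref{proof}.
Section~\ref{remarks} contains a remark and an example.

\section{Definitions and precise results}\label{def}

Manifolds are Hausdorff, second countable and without boundary. We put
\[
N:=\dim_\C X,\quad m:=\dim_\R M,\quad n:=m-N,\quad d:=2N-m,
\]
so that $n,d\ge1$, $N=n+d$ and $m=2n+d$. An $m$-dimensional submanifold
$\cM\subset X$ is {\em generic} if $T_p\cM+JT_p\cM=T_pX$ for all $p\in\cM$.
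An embedding is called generic if its image is.

Let $\cM$ be generic, with defining functions $\rho=(\rho^1,\dots,\rho^d)$
in holomorphic coordinates $Z$ near $p\in\cM$. Below, $Y_1,Y_2,\dots$ denote
arbitrary $(0,1)$ vector fields on $\cM$. For $k\ge1$, let $r^1_p(k)$ be the
codimension in $\C^N$ of the span of the vectors
\[
(Y_1\cdots Y_l\,\rho^\nu_Z)(p),\qquad 0\le l\le k,\quad 1\le\nu\le d.
\]
This number does not depend on $\rho$ or $Z$ \cite[Chapter~11]{BER}. Let
$r^2_p(k)$ be the codimension in $\C T_p\cM$ of the span of the vectors
\[
[Y_1,[Y_2,\dots,[Y_{l-1},\bar Y_l]\dots]](p),\qquad 1\le l\le k,
\]
and their conjugates, where $l=1$ gives $\bar Y_1(p)$. One calls $\cM$
{\em $k$-nondegenerate} at $p$ if $k$ is the least positive integer with
$r^1_p(k)=0$, and {\em finitely nondegenerate} at $p$ if such a $k$ exists.
It is of {\em strong type $k$} at $p$ if $k$ is the least positive integer
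with $r^2_p(k)=0$. In that case it is of {\em finite type} at $p$, which
means that the $(1,0)$ and $(0,1)$ vector fields and all their iterated
commutators span $\C T_p\cM$.

The bounds are the following. Set
\begin{equation}\label{k1}
k_1:=\begin{cases}
1&\text{if } N+2\le m\le 2N-3 \text{ and } (m,N)\ne(7,5),\\
3&\text{if } (m,N)=(3,2),\\
2&\text{in all other cases.}
\end{cases}
\end{equation}
Let $k_2$ and $k_2'$ be the least positive integers $k$ for which
\begin{equation}\label{k2}
2n\binom{n+k-1}{k-1}-n^2-2m
\end{equation}
is $\ge0$ and $\ge1$ respectively. Since \eqref{k2} is negative for $k=1$,
we have $2\le k_2\le k_2'$. For hypersurfaces, $k_2=k_2'$ equals $4$ if
$N=2$, $3$ if $N=3$, and $2$ if $N\ge4$.

\begin{Thm}\label{weak-precise}
The embedding in Theorem~\ref{weak} can be chosen so that, at every point,
its image is $\ell_1$-nondegenerate for some $\ell_1\le k_1$ and of strong
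type at most $k_2$.
\end{Thm}

\begin{Thm}\label{strong-precise}
For every $X$, the map $\widetilde\tau$ in Theorem~\ref{strong} can be
chosen so that, for $t\ne0$ and at every point, the image of
$\widetilde\tau(\cdot,t)$ is $\ell_1$-nondegenerate for some
$\ell_1\le k_1$ and of strong type at most $k_2'$.
\end{Thm}

We write $J^r(M,X)$ for the manifold of $r$-jets, $J^r_p(M,X)$ for the jets
with source $p$, and $j^r_pg$ for the jet of $g$ at $p$. The Whitney
topology has as a basis the sets
$\{g: j^r_pg\in O\text{ for all }p\in M\}$ with $r\ge0$ and
$O\subset J^r(M,X)$ open. We use the following classical facts.
\begin{enumerate}
\item[(T1)] The embeddings form an open subset of $C^\infty(M,X)$
\cite[Chapter~2, Theorem~1.4]{H}. So do the generic embeddings, since
genericity is an open condition on $1$-jets.
\item[(T2)] A smooth image of a manifold of dimension less than $e$ has
measure zero in $\R^e$ \cite[Chapter~3, \S1]{H}.
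\item[(T3)] A connected real-analytic manifold embeds as a closed
real-analytic submanifold of some $\R^q$ \cite[Theorem~3]{G}. Orthogonal
projection then gives a real-analytic retraction of a tubular neighborhood
onto it, and this retraction is a submersion.
\item[(T4)] If $M$ is real-analytic, the real-analytic functions are dense
in $C^\infty(M,\R)$ in the Whitney topology \cite[Chapter~2, \S5]{H}.
\end{enumerate}
For the smooth statements, (T4) is not needed and the smooth version of
(T3) suffices.

\section{Levi matrices of a graph}\label{levi}

Let $\cM\subset\C^n_z\times\C^d_w$ be given locally by
\begin{equation}\label{graph}
\Im w=\phi(z,\bar z,s),\qquad s:=\Re w,
\end{equation}
where $\phi$ is smooth and $\R^d$-valued, and the $d\times d$ matrix
$\phi_s$ has operator norm less than $1$. Then $I\pm i\phi_s$ are invertible
and $\cM$ is generic. We use $(z,s)$ as coordinates on $\cM$, so that
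$w=s+i\phi$ on $\cM$. Let $a_1,\dots,a_n$ be the columns of the $d\times n$
matrix $a:=(I-i\phi_s)^{-1}\phi_z$, and put
\[
L_j:=\partial_{z_j}+i\,a_j\cdot\partial_s,\qquad 1\le j\le n.
\]
Then $L_j\bar z=0$ and $L_j\bar w=0$, so the $L_j$ are a frame of $(1,0)$
vector fields on $\cM$. Moreover, $L_jw=L_j(w+\bar w)=2ia_j$.

For $\alpha\in\Z^n_{\ge0}$ write
$\bar L^\alpha:=\bar L_1^{\alpha_1}\cdots\bar L_n^{\alpha_n}$, and define
$(\ad\bar L)^\alpha$ in the same way, where $(\ad Y)Y':=[Y,Y']$. For
$|\alpha|\ge1$ set
\begin{equation}\label{h}
h_{\alpha j}:=(I+i\phi_s)^{-1}\bar L^\alpha a_j .
\end{equation}
These $\C^d$-valued functions satisfy
\begin{equation}\label{bracket}
(\ad\bar L)^\alpha L_j=2i\,h_{\alpha j}\cdot\partial_s .
\end{equation}
Indeed, the coefficients of $\partial_z$ and $\partial_{\bar z}$ in the
$L_l$ and $\bar L_l$ are constant, so the left side has the form
$c\cdot\partial_s$. Apply it to $w$. Since $\bar L_lw=0$ for all $l$, we get
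$(I+i\phi_s)c=\bar L^\alpha L_jw=2i\bar L^\alpha a_j$, which is
\eqref{bracket}.

Fix $k\ge1$. The {\em Levi matrices of order $k$} at a point $p\in\cM$ are
\[
H^\nu:=\big(h^\nu_{\alpha j}(p)\big)_{1\le|\alpha|\le k,\ 1\le j\le n},
\qquad \nu=1,\dots,d.
\]
They have $n$ columns and $b_k:=\binom{n+k}{k}-1$ rows. The conjugate of
$[\bar L_l,L_j]$ is $-[\bar L_j,L_l]$, so by \eqref{bracket} the rows with
$|\alpha|=1$, in their natural order, form a Hermitian matrix. Let $E$ be
the real vector space of all complex $b_k\times n$ matrices with this
property. Thus
\[
H:=(H^1,\dots,H^d)\in E^d,\qquad \dim_\R E=2nb_k-n^2 .
\]

\begin{Lem}\label{criterion}
Let $H^1,\dots,H^d$ be the Levi matrices of order $k$ at $p$.
\begin{enumerate}
\item[(i)] If $r^1_p(k)>0$, they have a common null vector $v\ne0$ in
$\C^n$.
\item[(ii)] If $r^2_p(k+1)>0$, they are linearly dependent over $\R$.
\end{enumerate}
\end{Lem}

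\begin{proof}
(i) Take $\rho=\Im w-\phi$. Then $\rho_z=-\phi_z$ and
$2i\rho_w=I-i\phi_s$, so for every constant vector $(v,u)\in\C^n\times\C^d$,
\begin{equation}\label{gradient}
2i(I-i\phi_s)^{-1}(\rho_zv+\rho_wu)=u-2iav .
\end{equation}
If $r^1_p(k)>0$, there is $(v,u)\ne0$ such that
$\bar L^\alpha(\rho_zv+\rho_wu)(p)=0$ for $0\le|\alpha|\le k$. By the
Leibniz rule the same holds for $u-2iav$. The case $\alpha=0$ gives
$u=2ia(p)v$, so $v\ne0$. The other cases give $(\bar L^\alpha a)(p)\,v=0$,
and hence $H^\nu v=0$ for all $\nu$ by \eqref{h}.

(ii) The span defining $r^2_p(k+1)$ contains the $L_j(p)$, the vectors
\eqref{bracket} at $p$ with $1\le|\alpha|\le k$, and their conjugates. If it
is not $\C T_p\cM$, the real and imaginary parts of these $h_{\alpha j}(p)$
do not span $\R^d$. They are then annihilated by some nonzero $\xi\in\R^d$,
that is, $\sum_\nu\xi_\nu H^\nu=0$.
\end{proof}

The next lemma shows that $H$ depends on $\phi$ in a triangular way. We
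write $O(r)$ for a function whose derivatives of order less than $r$ vanish
at the origin.

\begin{Lem}\label{triangular}
Suppose that $\phi=O(2)$, and let $\psi(z,\bar z)$ be an $\R^d$-valued
homogeneous polynomial of degree $r+1\ge2$. For $1\le|\alpha|\le r$,
replacing $\phi$ by $\phi+\psi$ adds $\psi_{z_j\bar z^\alpha}(0)$ to
$h_{\alpha j}(0)$. In particular, $h_{\alpha j}(0)$ is unchanged if
$|\alpha|<r$.
\end{Lem}

\begin{proof}
The matrix $\phi_s$ does not change and vanishes at $0$. Hence $a_j$ changes
by
\[
\Delta_j:=(I-i\phi_s)^{-1}\psi_{z_j}=\psi_{z_j}+O(r+1),
\]
which is $O(r)$. The coefficients of the operator $\bar L^\alpha$ involve
derivatives of $\bar a$ of order at most $r-1$, so their values at $0$ do
not change. Therefore $h_{\alpha j}(0)$ changes by
$(\bar L^\alpha\Delta_j)(0)$. Since $\Delta_j=O(r)$ and $|\alpha|\le r$,
only the principal part of $\bar L^\alpha$ at $0$ contributes, and this is
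$\partial_{\bar z}^\alpha$ because $a(0)=0$.
\end{proof}

\section{Jet spaces of degenerate embeddings}\label{jets}

For a subset $S$ of a manifold $V$, we write $\dim S\le e$ if $S$ is covered
by countably many smooth images of manifolds of dimension at most $e$. We
write $\codim S\ge c$ if $\dim S\le\dim V-c$. These bounds are preserved by
countable unions, so they can be checked near each point of $S$. An upper
bound on dimension passes to images under smooth maps. A lower bound on
codimension passes to preimages under submersions, since a submersion is
locally the projection of a product.

\begin{Pro}\label{count}
Let $1\le k<\ell$. Denote by $W'(k)$, resp.\ $W''(k)$, the subset of
$J^\ell(M,X)$ formed by the jets $j^\ell_pg$ of germs of generic embeddings
whose image satisfies $r^1_{g(p)}(k)>0$, resp.\ $r^2_{g(p)}(k+1)>0$. Then
\begin{align}
\codim W'(k)&\ge d(2b_k-1)-2(n-1),\label{c1}\\
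\codim W''(k)&\ge 2nb_k-n^2-(d-1).\label{c2}
\end{align}
\end{Pro}

\begin{proof}
It suffices to work near the jet $\gamma_0=j^\ell_{p_0}g_0$ of a generic
embedding. By genericity, there are holomorphic coordinates $(z,w)$ centered
at $g_0(p_0)$ in which the image of $dg_0(p_0)$ is $\{\Im w=0\}$. If
$\gamma=j^\ell_pg$ is close to $\gamma_0$, the image of the germ $g$ is a
graph \eqref{graph} with
\[
\phi=(\Im w\circ g)\circ\big((z,\Re w)\circ g\big)^{-1}.
\]
Let $H(\gamma)\in E^d$ consist of its Levi matrices of order $k$ at $g(p)$.
They are smooth functions of the derivatives of $\phi$ of order at most
$k+1\le\ell$ at that point. By the chain rule, $H$ is a well-defined smooth
map near $\gamma_0$.

We claim that $H$ is a submersion at $\gamma_0$. The function $\phi_0$
corresponding to $g_0$ is $O(2)$. Fix $1\le r\le k$ and vectors
$\eta_{\alpha j}\in\C^d$ for $|\alpha|=r$, $1\le j\le n$, with Hermitian
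components if $r=1$. Put
\[
\psi_0:=\sum_{|\alpha|=r}\sum_{j=1}^n
\eta_{\alpha j}\frac{z_j\bar z^\alpha}{\alpha!},\qquad
\psi:=\begin{cases}\psi_0&\text{if } r=1,\\
\psi_0+\overline{\psi_0}&\text{if } r\ge2.\end{cases}
\]
Then $\psi$ is real and $\psi_{z_j\bar z^\alpha}(0)=\eta_{\alpha j}$ for
$|\alpha|=r$. The map $g_t:=g_0+(0,it\,\psi\circ z\circ g_0)$ parametrizes
the graph of $\phi_0+t\psi$. By Lemma~\ref{triangular}, the derivative of
$H(j^\ell_{p_0}g_t)$ at $t=0$ has zero entries for $|\alpha|<r$ and entries
$\eta_{\alpha j}$ for $|\alpha|=r$. As $r$ and $\eta$ vary, such elements
span $E^d$. This proves the claim.

By Lemma~\ref{criterion}, it remains to bound the codimension in $E^d$ of
the tuples with a common null vector, and of the linearly dependent tuples.

For $v\ne0$, the map $E\ni A\mapsto Av\in\C^{b_k}$ has real rank $2b_k-1$.
Indeed, the Hermitian block sends $v$ to an arbitrary $u\in\C^n$ with
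$\bar v\cdot u$ real, and the other rows are unconstrained. Hence the pairs
$([v],H)$ with $H^1v=\dots=H^dv=0$ form a vector bundle over
$\C\mathbb P^{n-1}$, whose total space has dimension
$\dim E^d-d(2b_k-1)+2(n-1)$. Projecting it to $E^d$ gives \eqref{c1}.

In a dependent tuple, one matrix is a real linear combination of the others.
Such tuples are therefore covered by $d$ smooth images of
$E^{d-1}\times\R^{d-1}$, and have codimension at least $\dim E-(d-1)$. This
gives \eqref{c2}.
\end{proof}

\section{Proof of Theorems~\ref{weak}, \ref{strong}, \ref{weak-precise} and
\ref{strong-precise}}\label{proof}

The remaining step involves no CR geometry.

\begin{Pro}\label{avoid}
Let $M$, $X$, $\tau$ and $U$ be as in Theorem~\ref{weak}, and let
$W\subset J^\ell(M,X)$. Call a map $g\colon M\to X$ {\em good} if $g\in U$
and $j^\ell_pg\notin W$ for all $p\in M$.
\begin{enumerate}
\item[(i)] If $\codim W\ge m+1$, there is a good smooth (resp.\
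real-analytic) map.
\item[(ii)] If $\codim W\ge m+2$, there is a smooth (resp.\ real-analytic)
map $\widetilde\tau\colon M\times(-1,1)\to X$ such that
$\widetilde\tau(\cdot,0)=\tau$ and $\widetilde\tau(\cdot,t)$ is good for all
$t\ne0$.
\end{enumerate}
\end{Pro}

\begin{proof}
We may replace $X$ by the component containing $\tau(M)$. By (T3), we may
assume that $X\subset\R^q$, with a real-analytic submersive retraction
$\pi\colon T\to X$ defined on an open set $T\supset X$. Let $P$ be the
normed space (with any norm) of polynomial maps $\R^q\to\R^q$ of degree at
most $\ell$, and let $B\subset P$ be the open unit ball. For a function
$\eps$ on $M$ and $Q\in B$, consider
\begin{equation}\label{family}
\tau_Q(p):=\pi\big(\tau(p)+\eps(p)\,Q(\tau(p))\big).
\end{equation}

We first choose $\eps>0$ so that all the $\tau_Q$ are defined and belong to
$U$. We may assume that $U=\{g:j^r_pg\in O\text{ for all }p\}$ with
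$O\subset J^r(M,X)$ open. Let $O'\subset J^r(M,\R)$ consist of the jets
$j^r_p\eps$ such that, for every $Q\in\overline B$, the map $\tau_Q$ is
defined near $p$ and $j^r_p\tau_Q\in O$. The set $O'$ contains the zero
section, and it is open because $\overline B$ is compact. Hence, for a
continuous norm on the vector bundle $J^r(M,\R)$, there is a continuous
function $\delta>0$ on $M$ such that $|j^r_p\eps|<\delta(p)$ implies
$j^r_p\eps\in O'$. Take a locally finite smooth partition of unity
$\chi_1,\chi_2,\dots$ with compact supports, and constants $c_i>0$ with
$c_i|j^r\chi_i|<2^{-i}\delta$ on $M$. Then $\eps:=\sum c_i\chi_i$ satisfies
$\eps>0$ and $|j^r\eps|<\delta$. These two inequalities define an open set
in the Whitney topology, so in the real-analytic case (T4) allows us to take
$\eps$ real-analytic.

Next we show that
\[
\Phi\colon M\times B\to J^\ell(M,X),\qquad \Phi(p,Q):=j^\ell_p\tau_Q,
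\]
is a submersion. Since $\Phi$ commutes with the projections to $M$, it is
enough to show that each $\Phi(p,\cdot)\colon B\to J^\ell_p(M,X)$ is one. As
$\tau$ is an immersion, some $m$ of its $q$ components are local coordinates
at $p$. So the linear map $Q\mapsto j^\ell_p(Q\circ\tau)$ sends $P$ onto
$J^\ell_p(M,\R^q)$. Multiplication by $\eps$ is a linear automorphism of
that space, because $\eps(p)\ne0$, and adding $\tau$ is a translation.
Finally, composition with $\pi$ is a submersion
$J^\ell_p(M,T)\to J^\ell_p(M,X)$, because $\pi$ is a linear projection in
suitable local coordinates.

Now let $S$ be the set of $Q\in B$ for which $\tau_Q$ is not good. It is the
projection of $\Phi^{-1}(W)$ to $B$. If $\codim W\ge c$, it follows that
\[
\dim S\le\dim P+m-c .
\]
In case (i), $S$ has measure zero by (T2), and we take $\tau_Q$ with
$Q\in B\setminus S$. In case (ii), the cone $\R S$, which is a smooth image
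of $\R\times S$, has dimension at most $\dim P-1$ and hence measure zero.
Choose $Q\in B\setminus\R S$. Then $tQ\in B\setminus S$ for $0<|t|<1$, and
$\widetilde\tau(p,t):=\tau_{tQ}(p)$ has the required properties.
\end{proof}

\begin{proof}[Proof of the theorems]
By (T1), we may shrink $U$ so that it consists of generic embeddings. Fix
$\ell>\max(k_1,k_2')$.

The right side of \eqref{c1} equals $m+2+2\big(d(b_k-1)-2n\big)$. Hence
$\codim W'(k)\ge m+2$ whenever
\begin{equation}\label{numbers}
d(b_k-1)\ge2n .
\end{equation}
We check \eqref{numbers} for $k=k_1$. If $k_1=1$, then $n\ge2$, $d\ge3$ and
$(n,d)\ne(2,3)$. Thus $(n-1)(d-2)\ge2$, which is \eqref{numbers} because
$b_1=n$. If $k_1=2$, then $b_2=n(n+3)/2$. Either $n\ge2$ and $b_2-1\ge2n$,
or $n=1$, $b_2-1=1$ and $d\ge2$. If $k_1=3$, then $n=d=1$ and $b_3-1=2$.

The right side of \eqref{c2}, with $k-1$ in place of $k$, equals $m+1$ plus
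the number \eqref{k2}. Hence
\[
\codim W''(k_2-1)\ge m+1,\qquad \codim W''(k_2'-1)\ge m+2 .
\]
Theorem~\ref{weak-precise} now follows from Proposition~\ref{avoid}(i) with
$W=W'(k_1)\cup W''(k_2-1)$, and Theorem~\ref{strong-precise} from
Proposition~\ref{avoid}(ii) with $W=W'(k_1)\cup W''(k_2'-1)$. Since finite
strong type implies finite type, Theorems~\ref{weak} and \ref{strong} are
proved as well.
\end{proof}

\section{Remarks and examples}\label{remarks}

\begin{Rem}
If $X=\C^N$, no retraction is needed, and if $M$ is compact, $\eps$ can be
a constant. So for a compact generic $\cM\subset\C^N$ with $n,d\ge1$, and
for almost every real polynomial map $Q\colon\C^N\to\C^N$ of degree at most
$\ell$, the manifold $\{Z+tQ(Z,\bar Z):Z\in\cM\}$ satisfies the bounds of
Theorem~\ref{strong-precise} for all sufficiently small $t\ne0$.
\end{Rem}

\begin{Exa}
The hypersurface $\Im w=2\Re(z^3\bar z)+|z|^2\Re w$ is used in
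\cite[Section~8]{BRZ} to show that $k_1=3$ cannot be lowered in $\C^2$.
The Levi matrices give a quick verification. Here
\[
a=3z^2\bar z+\bar z^3+\bar zs+O(4),\qquad
\bar L=\partial_{\bar z}-i\bar a\,\partial_s,
\]
so the Levi matrix of order $2$, as a map to $E=\R\times\C$, is
$(s,6\bar z)+O(2)$. This is a local diffeomorphism vanishing at $0$.
Hence the Levi matrix of order $2$ of any $C^4$-close graph vanishes at some
point $p$, and there $\bar La=\bar L^2a=0$. By \eqref{gradient} with
$(v,u)=(1,2ia(p))$, the function $\rho_zv+\rho_wu$ and its first two
$\bar L$-derivatives vanish at $p$. Every $(0,1)$ vector field is a multiple
of $\bar L$, so $r^1_p(2)>0$.
\end{Exa}

\end{document}
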